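# Finite approximations of completely random measures with polylogarithmically many atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models built on completely random measures (CRMs) are usually fitted after replacing the measure by a truncated series or by $n$ iid atoms. For a CRM with power-law index $\sigma\in(0,1)$, the known truncation bounds for $m$ observations require $n\gg m^{\sigma/(1-\sigma)}$. We show that the sample size can be replaced by the number $J$ of linear functionals that the likelihood resolves. For any $J$ bounded functionals, there is an ordering of the atoms under which about $J^\beta$ of them, with $\beta=(2-\sigma)/(2-2\sigma)$, reproduce the joint law of the functionals. The approximation is strong enough to control the posterior as well as the marginal likelihood. For Gaussian mixtures with locations in a cube of $\mathbb R^d$, we find the threshold at which the usual approximations become accurate: $n=(\log m)^{d\max(2,\beta)+o(1)}$. With a Gaussian base measure they need a power of $m$, whereas the new ordering needs only a power of $\log m$.

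## 1 Introduction

Completely random measures [10] supply the priors of many nonparametric mixture, trait and point process models. They have infinitely many atoms, so most algorithms work with a surrogate that has $n$ of them. The surrogate is either a truncated series [7, 16] or a measure with iid atoms [11, 15]. Lee, Miscouridou and Caron [12] obtained both kinds from one construction, in which the atoms are revealed at random arrival times. Whichever kind is used, one has to choose $n$.

The standard criterion is the total variation distance between the marginal likelihoods of $m$ observations under the exact and the finite prior. For a truncation, it is bounded by the probability that some observation uses a discarded atom [9, 4, 12]. When the CRM has index $\sigma\in(0,1)$, the discarded mass is of order $n^{1-1/\sigma}$, and the bound is small only if $n\gg m^{\sigma/(1-\sigma)}$. For $\sigma>1/2$ this means more atoms than observations.

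This analysis leaves two questions open. First, it ignores the likelihood. Nguyen et al. [15] found that worst-case comparisons are not borne out in experiments with standard likelihoods, so it is unclear how many atoms a given model needs. Second, it averages over data drawn from the prior, and says nothing about the posterior for data from a fixed distribution.

We address both questions. Write $\beta=(2-\sigma)/(2-2\sigma)$.

- The law of any $J$ bounded linear functionals of the CRM is reproduced by $J^\beta$ atoms, up to logarithmic factors, once the atoms are suitably ordered. No nondegeneracy condition is needed, and the constants do not depend on the functionals or on the base measure.
- For Gaussian location mixtures on a cube, the inverse-Lévy, size-biased and iid approximations all have the threshold $(\log m)^{d\max(2,\beta)+o(1)}$. The total variation error tends to zero above it and to one below it.
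- With polylogarithmically many atoms, the exact and finite posteriors also merge in total variation when the data come from a fixed mixture whose mixing distribution is bounded below.
- With a Gaussian base measure, the usual approximations need polynomially many atoms. Arrival times that depend on the location bring this down to a power of $\log m$.

These approximations have far fewer atoms than the roughly $m^\sigma$ clusters of the sample. They are accurate because the discarded mass can be hidden in small changes of the retained weights. The truncated measure is easy to tell from the realization it came from, but its law is hard to tell from the prior.

Section 2 recalls CRMs and their approximations. Section 3 gives the construction and the general bounds, and Section 4 applies them to three models. Related work is discussed in Section 5. All proofs are in the appendix.

**Notations.** We write $G(f)=\int f\,dG$, and $\varphi$ for the standard normal density on $\mathbb R^d$. Total variation distance is $d_{TV}$. The positive constants $c,C$ may change from line to line, and "w.h.p." means with probability tending to one as $m\to\infty$.

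## 2 Background

### 2.1 Completely random measures

Let $H$ be a probability measure on a Polish space $\Theta$. Let $(W_i,\theta_i)$ be the points of a Poisson process with mean measure $\nu(dw,d\theta)=\rho(w)\,dw\,H(d\theta)$, and put $G=\sum_iW_i\delta_{\theta_i}$. We assume throughout that, for some $\sigma\in(0,1)$ and $c_1,c_2,w_0>0$,

$$c_1w^{-1-\sigma}\le\rho(w)\le c_2w^{-1-\sigma}\quad(0<w\le w_0),\qquad \int_{w_0}^\infty\rho(w)\,dw<\infty.\tag{1}$$

This covers the stable, generalized gamma and stable beta processes with $\sigma>0$. We set

$$q=\frac{2-2\sigma}{\sigma},\qquad \beta=1+\frac1q=\frac{2-\sigma}{2-2\sigma}.$$

### 2.2 Existing representations

In [12], the atom $(W_i,\theta_i)$ arrives at time $E_i/W_i$, where the $E_i$ are iid copies of a positive variable $E$, and the series lists the atoms in order of arrival. We assume

$$\mathbb E[E^{-\sigma}]<\infty,\qquad \mathbb E[e^{aE}]<\infty\ \text{ for some }a>0.\tag{2}$$

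A constant $E$ gives the inverse-Lévy series [7], and an exponential $E$ gives the size-biased series [16]. The gamma arrival times of [12] also satisfy (2).

### 2.3 Objective

We compare the exact and finite priors in a sense stronger than total variation, borrowed from differential privacy [6].

**Definition 2.1.** Random vectors $X,X'$ are *$(\varepsilon,\delta)$-close* if $\mathbb P(X\in A)\le e^\varepsilon\mathbb P(X'\in A)+\delta$ for every Borel set $A$, and the same holds with $X$ and $X'$ exchanged.

This implies $d_{TV}\le\varepsilon+\delta$. When $\delta$ is very small, it also controls the regions of small prior mass on which a posterior concentrates.

## 3 Construction and error analysis

### 3.1 Location-dependent arrival times

Let $h$ be a positive probability density with respect to $H$. We give the atom $(W_i,\theta_i)$ the arrival time

$$T_i=\frac{E_i}{W_i\,h(\theta_i)^{1/\sigma}}.$$

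Put $\Lambda_{w,\theta}(t)=\mathbb P(E\le t\,w\,h(\theta)^{1/\sigma})$ and $\Psi(t)=\int\Lambda_{w,\theta}(t)\,d\nu$. The function $\Psi$ is finite and continuous, and it increases from $0$ to $\infty$.

- The **truncated series** $G_n$ consists of the first $n$ atoms to arrive.
- The **iid approximation** $\widetilde G_n$ has $n$ independent atoms with law $n^{-1}\Lambda_{w,\theta}(t_n)\nu(dw,d\theta)$, where $\Psi(t_n)=n$.

We write $G_n'$ for either of them. The choice $h=1$ gives the constructions of [12]. For a stable CRM a general $h$ is just as easy to use: draw the locations from $hH$, and multiply the usual weights by $h(\theta)^{-1/\sigma}$.

### 3.2 Error on functionals of the CRM

Let $V$ be a $J$-dimensional space of bounded measurable functions on $\Theta$, identified when they agree $H$-a.e., and let $\mathbf f$ be a basis of $V$. Suppose that a probability density $g\ge1/2$ with respect to $H$ and a number $L$ satisfy

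$$f^2g^{-2/\sigma}\le L\int f^2g^{1-2/\sigma}\,dH\quad\text{a.e., for every }f\in V.\tag{3}$$

The density $g$ is only a tool for the analysis. Define

$$K=L\,\|g/h\|_\infty+L^\beta\Big(\int(g/h)^q\,g\,dH\Big)^{1/q}.\tag{4}$$

**Theorem 3.1.** There is a constant $C$, depending only on $\rho$ and the law of $E$, with the following property. If $\varepsilon\in(0,1]$, $u\ge\log(eK/\varepsilon)$ and

$$n\ge C\,(u/\varepsilon)^{3\beta+2}K,\tag{5}$$

then $G(\mathbf f)$ and $G_n'(\mathbf f)$ are $(\varepsilon,e^{-u})$-close.

A good ordering always exists.

**Proposition 3.1.** For every $V$ there is a density $g\ge1/2$ for which (3) holds with $L=2J$. Taking $h=g$ then gives $K\le2(2J)^\beta$.

### 3.3 Error on the marginal likelihood and the posterior

Let $\ell(y\mid G)$ be the density of the whole data set given $G$. Let $p_\infty$ and $p_n$ be the marginal likelihoods under $G$ and $G_n'$. Suppose that on a set $\mathcal Y$ of data sets the likelihood is nearly a function of $G(\mathbf f)$. That is, for some measurable $\tilde\ell\ge0$,

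$$e^{-\varepsilon}\tilde\ell(y,G(\mathbf f))\le\ell(y\mid G)\le e^{\varepsilon}\tilde\ell(y,G(\mathbf f))\tag{6}$$

for all $y\in\mathcal Y$ and all finite nonzero measures $G$. For a mixture model this holds if $1\in V$ and the kernel at each observation is within a factor $e^{\pm\varepsilon/m}$ of an element of $V$.

**Theorem 3.2.** Assume (6), and let the data $Y$ have an arbitrary density $p_0$. Let $B\ge0$ and $u\ge B+\log(eK/\varepsilon^2)$, and let $n$ satisfy (5). With probability at least

$$\mathbb P\big(Y\in\mathcal Y,\ p_\infty(Y)\ge e^{-B}p_0(Y)\big)-2\varepsilon,$$

we have $|p_n(Y)/p_\infty(Y)-1|\le C'\varepsilon$, and the posterior laws of $G(\mathbf f)$ and $G_n'(\mathbf f)$ are within $C'\varepsilon$ in total variation. The constant $C'$ is absolute.

Taking $p_0=p_\infty$ and $B=0$ gives

$$d_{TV}(p_\infty,p_n)\le(C'+2)\varepsilon+\mathbb P(Y\notin\mathcal Y).\tag{7}$$

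## 4 Examples

### 4.1 Gaussian mixtures with a compact base measure

Let $\Theta=[-1,1]^d$, and let $H$ have a Lebesgue density bounded above and away from zero. Given $G$, the observations $Y_1,\dots,Y_m$ are iid with density

$$\int\varphi(y-\theta)\,G(d\theta)\big/G(\Theta).\tag{8}$$

Write $p_{m,\infty}$ and $p_{m,n}$ for the marginal likelihoods, where $n=n(m)$.

**Theorem 4.1.** Let $h=1$ and $\gamma>0$. For both the truncated series and the iid approximation:

1. if $n\ge(\log m)^{d\max(2,\beta)+\gamma}$, then $d_{TV}(p_{m,\infty},p_{m,n})\to0$;
2. if $n\le(\log m)^{d\max(2,\beta)-\gamma}$, then $d_{TV}(p_{m,\infty},p_{m,n})\to1$.

With the explicit density $h=g$ of Appendix B.4, the first conclusion holds as soon as $n\ge(\log m)^{d\beta+\gamma}$.

For $d=1$ and $\sigma=3/4$, the threshold is $(\log m)^{5/2+o(1)}$, where the earlier bounds require $n\gg m^3$. The exponent changes form at $\sigma=2/3$. Below that value the error is first detected near the corners of the cube, and above it in the interior.

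**Remark 4.1.** Statements 1 and 2 also hold for the Pitman–Yor process with discount $\sigma$ and its stick-breaking truncation, renormalized to have mass one. See Appendix B.7.

We next let the data come from a fixed distribution. Let $V_D$ be the space of polynomials of degree at most $D$ in each coordinate. For $D=\lceil10\log m\rceil$, the moments $G(f)$, $f\in V_D$, determine the density (8) on $\{|y|_\infty\le\log m\}$ up to a relative error $O(m^{-3})$.

**Theorem 4.2.** Let $h=1$. Let the observations be iid with density $\int\varphi(y-\theta)P_0(d\theta)$, where $P_0$ is a probability measure on $\Theta$ with $P_0\ge c_0H$ for some $c_0>0$. There is a constant $C=C(d,\sigma)$ such that, if $n\ge(\log m)^C$, then in probability:

- $p_{m,n}(Y)/p_{m,\infty}(Y)\to1$;
- the total variation distance between the exact and finite posterior laws of these moments tends to zero.

### 4.2 Gaussian mixtures with a Gaussian base measure

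Here the ordering of the atoms makes an exponential difference.

**Proposition 4.1.** Consider the model (8) with $\Theta=\mathbb R$ and $H=\mathcal N(0,1)$, and let $n\to\infty$.

1. If $h=1$ and $n\le m^a$ with $0<a<\sigma^2/(1+\sigma)$, then $d_{TV}(p_{m,\infty},p_{m,n})\to1$.
2. There are densities $h=h_m$ such that $d_{TV}(p_{m,\infty},p_{m,n})\to0$ whenever $n\ge(\log m)^{3\beta/2+\gamma}$ for some $\gamma>0$.

### 4.3 Poisson trait models

Take $\Theta$ and $H$ as in Section 4.1. Given $G$, let the $Z_{ji}\sim\mathrm{Poisson}(W_i)$ be independent, and let $Y_j\sim\mathcal N(\sum_iZ_{ji}\theta_i,I)$ for $j=1,\dots,m$. This is an instance of the hierarchical model of [12, Section 5.2].

**Proposition 4.2.** If $h=1$ and $n\ge(\log m)^{2d\max(2,\beta)+\gamma}$ for some $\gamma>0$, then $d_{TV}(p_{m,\infty},p_{m,n})\to0$.

## 5 Discussion

The closest results are the marginal likelihood bounds of [9, 4, 12, 15], which are uniform over likelihoods. For Dirichlet process mixtures, Ascolani [1] determines truncation levels that preserve contraction rates and clustering behaviour. Convergence of LePage series in total variation is known in fixed dimension for a fixed spectral measure [3]. Our application needs a bound that is uniform in the spectral measure, explicit in the dimension, and multiplicative outside an exponentially small set.

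Several ingredients are borrowed. Extracting a smooth component from each summand is a standard route to total variation bounds; see [2]. Proposition 3.1 is a regularized form of Lewis's change of density [13, 17], which is also used for row sampling [5]. The weighted polynomial inequality in Appendix B.4 is of a classical type [14]. Moment matching for Gaussian mixtures follows [8], and Hermite estimators of the moments are used in [19]. Moment matching alone gives a measure with few atoms for each realization of $G$. It gives no tractable prior, and no information about the approximations used in practice.

The results concern the data and the functionals of $G$. They do not extend to the latent partition, which needs at least as many atoms as it has blocks. We have not optimized the constants or the power of $u/\varepsilon$ in (5). We do not treat Bernoulli feature likelihoods, which are not determined by linear functionals of $G$, or arrival variables $E$ with polynomial tails.

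## Appendix A. Background inequalities

**Closeness.** Closeness is preserved by mixing and by applying a common Markov kernel. A chain of $(\varepsilon_i,\delta_i)$-close vectors with $\sum\varepsilon_i\le1$ has $(\sum\varepsilon_i,\,e\sum\delta_i)$-close endpoints.

Let $\Delta^2=z^\top\Gamma^{-1}z$. The log-likelihood ratio of $\mathcal N(x,\Gamma)$ and $\mathcal N(x+z,\Gamma)$ is $\mathcal N(\Delta^2/2,\Delta^2)$. These two laws are therefore $(\Delta^2/2+\Delta\sqrt{2v},\,e^{-v})$-close for every $v>0$.

**Matrix Chernoff bounds** [18, Theorem 1.1]. Let $\Sigma$ be a sum of independent positive semidefinite $J\times J$ matrices of norm at most $b$. Then

$$\begin{aligned}\mathbb P(\lambda_{\min}(\Sigma)<\mu/2)&\le Je^{-\mu/(8b)}&&\text{if }\mathbb E\Sigma\succeq\mu I,\\ \mathbb P(\|\Sigma\|>z)&\le J2^{-z/b}&&\text{if }\mathbb E\Sigma\preceq\mu I\text{ and }z\ge6\mu.\end{aligned}\tag{9}$$

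By binomial approximation and monotone convergence, both bounds also hold for sums over a Poisson process.

**Masses of sets.** The atoms of $G$, $G_n$ and $\widetilde G_n$ have mean measure at most $\nu$. For any of these measures $G^\circ$,

$$\mathbb P(G^\circ(A)\ge z)\le H(A)\int\min(1,w/z)\rho(w)\,dw.\tag{10}$$

The integral is at most $Cz^{-\sigma}$ for $z\le1$, and it tends to zero as $z\to\infty$. In the other direction, considering a single atom gives

$$\mathbb P(G(A)<z)\le\exp(-cH(A)z^{-\sigma})\qquad(z\le w_0/2).\tag{11}$$

**Moment matching.** Let $P,P'$ be probability measures on $[-k,k]^d$, with $k\ge1$, that agree on $V_D$. Then

$$d_{TV}(\varphi*P,\varphi*P')\le C_d\,e^{4dk^2}2^{-D}.\tag{12}$$

To see this, expand $\varphi(y-\theta)$ in powers of $\theta$, and use $\|\mathrm{He}_j\varphi\|_1\le\sqrt{j!}$ in each coordinate, where $\mathrm{He}_j$ is the Hermite polynomial. By Cauchy–Schwarz, $\sum_jk^j/\sqrt{j!}\le\sqrt2e^{k^2}$. Hence $\sum_{j>D}k^j/\sqrt{j!}\le2^{-D}\sqrt2e^{4k^2}$, and (12) follows.

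**Coupling.** Suppose that observations are iid given the measure. Suppose also that two measures with the same value $x$ of the functionals give single-observation laws within $\tau(x)$ in total variation. A maximal coupling of the functionals gives

$$d_{TV}(p_{m,\infty},p_{m,n})\le d_{TV}\big(G(\mathbf f),G_n'(\mathbf f)\big)+\mathbb E\min\{1,m\,\tau(G(\mathbf f))\}.\tag{13}$$

## Appendix B. Proofs

### B.1 Proof of Theorem 3.1

We choose large constants $A,A_1,A_2,A_3$, and finally the constant in (5), in this order. They depend only on $\rho$ and the law of $E$. Call a probability *negligible* if it is at most $e^{-u}/1000$. Fewer than a hundred such terms arise below, so their total is admissible.

**Step 1: coordinates.** Put $Q=gH$, $R=g/h$ and

$$M=ALu,\qquad n_0=A_2(u/\varepsilon)^{3\beta+1}K,\qquad s=(Mg)^{-1/\sigma},\qquad\eta=(MR/n_0)^{1/\sigma}.$$

Closeness does not depend on the basis of $V$. Choose it so that $U=s\mathbf f$ satisfies $\int UU^\top dQ=I$. Condition (3) then says that $|U|^2\le L$ a.e. Integrating gives $J\le L$. Since $\|R\|_\infty\ge1$, we have $J\le L\le K\le e^u$, and also $1/\varepsilon\le e^u$. For large $A$ and $A_2$, we have $s\le w_0/3$ and $\eta\le1$.

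Write the size of an atom as $w=r\,s(\theta)$, so that the atom contributes $rU(\theta)$ to $G(\mathbf f)$. On $\{r\le3\}$, the density of $\nu$ with respect to $dr\,Q(d\theta)$ lies between $c_1Mr^{-1-\sigma}$ and $c_2Mr^{-1-\sigma}$.

Call an atom *large* if $r>\eta(\theta)$, or equivalently if $wh(\theta)^{1/\sigma}>n_0^{-1/\sigma}$. Call it *small* otherwise. By (1),

$$\nu\{wh^{1/\sigma}>x\}\le C(x^{-\sigma}+1)\qquad(x>0).\tag{14}$$

The mean number $\lambda$ of large atoms therefore satisfies $cM\le\lambda\le Cn_0$.

**Step 2: the small atoms.** Consider the small atoms of the Poisson process, or those among $n$ independent atoms whose total mean measure is at most $\nu$. Summing over them, define

$$\Sigma_1=\sum_ir_i\,\eta(\theta_i)^{1-\sigma},\qquad\Sigma_2=\sum_ir_i\,\eta(\theta_i)^{\sigma-1}U(\theta_i)U(\theta_i)^\top.$$

We use the bound $\int_{r\le\eta(\theta)}r\,\nu(dr,d\theta)\le CM\eta(\theta)^{1-\sigma}Q(d\theta)$.

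The terms of $\Sigma_2$ have norm at most $L$, and $\mathbb E\Sigma_2\preceq CMI$. By (9), $\|\Sigma_2\|\le CM$ except with negligible probability.

The terms of $\Sigma_1$ are at most $\|\eta\|_\infty^{2-\sigma}$, and $\mathbb E\Sigma_1\le CM\int\eta^{2-2\sigma}dQ$. The definitions of $n_0$ and $K$ give

$$M\int\eta^{2-2\sigma}dQ=\Big(\frac{M^\beta\|R\|_{L^q(Q)}}{n_0}\Big)^q\le\Big(\frac{A^\beta}{A_2}\Big)^q\frac{\varepsilon^2}{u^2},$$

$$u\,\|\eta\|_\infty^{2-\sigma}\le\frac{uM\|R\|_\infty}{n_0}\le\frac{A}{A_2}\frac{\varepsilon^2}{u^2}.$$

By the scalar case of (9), $\Sigma_1\le\kappa\varepsilon^2/u^2$ except with negligible probability. Here $\kappa$ can be made arbitrarily small by increasing $A_2$.

Let $Z$ be the sum of $r_iU(\theta_i)$ over any subset of the small atoms. Cauchy–Schwarz gives $(v^\top Z)^2\le\Sigma_1\,v^\top\Sigma_2v$ for every $v$. Thus, except with negligible probability, all such sums satisfy

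$$|Z|^2\le C\kappa M\varepsilon^2/u^2.\tag{15}$$

**Step 3: a common form.** Take an iid sequence from the normalized restriction of $\nu$ to large atoms, and let $S_j$ be the sum of $rU(\theta)$ over its first $j$ terms. We claim that each of $G(\mathbf f)$, $G_n(\mathbf f)$ and $\widetilde G_n(\mathbf f)$ is within negligible total variation of a vector

$$S_N+Z.\tag{16}$$

Here $(N,Z)$ is independent of the sequence, and $Z$ is a sum as in Step 2. The count $N$ is $\mathrm{Poisson}(\lambda)$ in the first two cases and $\mathrm{Binomial}(n,\lambda/n)$ in the third.

For $G$ this is immediate. For the other two, put $t_*=A_3u\,n_0^{1/\sigma}$. The mean number of large atoms arriving after $t_*$ is at most $\lambda\mathbb P(E>A_3u)$. This is negligible by (2), because $\log n_0\le Cu$. By (14), (2) and (5),

$$\Psi(t_*)\le C(1+t_*^\sigma)\le n/2.$$

So, except with negligible probability, all large atoms arrive before $t_*$, and at most $n$ atoms do. In that case $G_n$ consists of the $N$ large atoms and the first $n-N$ small ones. The latter depend on the large atoms only through $N$, which gives (16).

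The mean measure of $\widetilde G_n$ is $\Lambda(t_n)\nu$, with $t_n\ge t_*$. Raise its large part to $\nu$, and scale down its small part so that the total mass remains $n$. This moves mass at most $\lambda\mathbb P(E>A_3u)$, which also bounds the change in the joint law of the $n$ atoms. The modified sample has the form (16).

**Step 4: removing $Z$.** Let $\zeta=(A_1u)^{-1/2}$. Let $\pi$ be the law of $a+\zeta\xi$, where $a$ is uniform on $[3/2,5/2]$ and $\xi$ is an independent standard normal conditioned on $|\zeta\xi|\le1/2$. Then $\pi$ is supported on $[1,3]$ and has density at most one.

With $c_3=c_1/9$, the restriction of $\nu$ to large atoms dominates $c_3M\,\pi(dr)Q(d\theta)$. We may therefore generate each large atom from $\pi\otimes Q$ with probability $c_3M/\lambda$, and from a residual law otherwise. Call the atoms of the first kind *smooth*. Their number is Poisson or binomial with mean $c_3M$.

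Replace the variables $\xi$ of the smooth atoms by unconditioned normals. The cost in total variation is at most $2c_3Me^{-A_1u/8}$, which is negligible. Condition on $(N,Z)$ and on everything else except these normals. Then $S_N$ is Gaussian with covariance

$$\Gamma=\zeta^2\sum_{\text{smooth}}U(\theta_i)U(\theta_i)^\top.$$

By (9), $\Gamma\succeq\frac12\zeta^2c_3MI$ except with probability $Je^{-c_3Au/8}$, which is negligible. Together with (15), this gives $Z^\top\Gamma^{-1}Z\le C\kappa\varepsilon^2/u$.

Apply the Gaussian bound of Appendix A with $v=u+7$, and take $\kappa$ small. It follows that $S_N+Z$ and $S_N$ are $(\varepsilon/3,\delta)$-close, where $\delta$ is a sum of negligible terms. This proves the theorem for $G_n$.

**Step 5: comparing the counts.** Since $\lambda\ge u$, Bernstein's inequality gives a number $w_*=C\sqrt{\lambda u}$ such that both laws of $N$ put negligible mass outside the window $|j-\lambda|\le w_*$.

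Let $\varrho(j)$ be the ratio of the binomial to the Poisson probability of $j$. Then

$$\varrho(j+1)/\varrho(j)=(n-j)/(n-\lambda).$$

So $\log\varrho$ oscillates by at most $Cw_*^2/n\le Cn_0u/n$ on the window. By (5), this is at most $\varepsilon/6$. Both laws give the window mass at least $1-\varepsilon/1000$, and hence $|\log\varrho|\le\varepsilon/3$ there.

The two versions of $N$, and therefore of $S_N$, are $(\varepsilon/3,\delta)$-close with $\delta$ negligible. Chaining this with Step 4 proves the theorem for $\widetilde G_n$. ∎

### B.2 Proof of Proposition 3.1

Let $\chi(0)=0$ and $\chi'(x)=\max(1,x)^{\sigma/2-1}$. On positive definite matrices, consider

$$F(P)=\int\chi(\mathbf f^\top P\mathbf f)\,dH-J^{-1}\log\det P.$$

We have $\chi(x)\ge x^{\sigma/2}-1$, and $\min_{|v|=1}\int|v^\top\mathbf f|^\sigma dH>0$. The integral is therefore at least $c\|P\|^{\sigma/2}-1$. Thus $F$ tends to infinity if $\|P\|\to\infty$, or if $P$ stays bounded and $\det P\to0$. It has a minimizer $P$.

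Put $x=\mathbf f^\top P\mathbf f$ and $\tilde g=\max(1,x)^{\sigma/2}$. Stationarity gives

$$\int\tilde g^{1-2/\sigma}\,\mathbf f\mathbf f^\top dH=J^{-1}P^{-1}.$$

Multiplying by $P$ and taking the trace gives $\int x\,\tilde g^{1-2/\sigma}dH=1$. Hence $z=\int\tilde g\,dH$ lies in $[1,2]$. For $f=v^\top\mathbf f$, Cauchy–Schwarz gives

$$f^2\tilde g^{-2/\sigma}\le\frac{x}{\max(1,x)}\,v^\top P^{-1}v\le J\int f^2\tilde g^{1-2/\sigma}dH.$$

The density $g=\tilde g/z\ge1/2$ thus satisfies (3) with constant $zJ\le2J$. ∎

### B.3 Proof of Theorem 3.2

Let $\mu,\mu'$ be the laws of $G(\mathbf f)$ and $G_n'(\mathbf f)$, and put

$$\Delta=(\mu-e^\varepsilon\mu')^++(\mu'-e^\varepsilon\mu)^+.$$

By Theorem 3.1, $\Delta$ has mass at most $2e^{-u}$. Moreover $|\mu-\mu'|\le2\varepsilon\mu+\Delta$.

By (6), $\int_{\mathcal Y}\tilde\ell(y,x)\,dy\le e$ for $\Delta$-almost every $x$. Hence

$$\mathbb E\Big[\frac{\mathbf 1\{Y\in\mathcal Y\}}{p_0(Y)}\int\tilde\ell(Y,x)\,\Delta(dx)\Big]\le2e^{1-u}.$$

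By Markov's inequality, the probability that $Y\in\mathcal Y$ and the inner integral exceeds $\varepsilon e^{-B}p_0(Y)$ is at most $2\varepsilon$. On the rest of the event in the statement,

$$\int\tilde\ell(Y,x)\,|\mu-\mu'|(dx)\le(2e+1)\,\varepsilon\,p_\infty(Y).$$

The two unnormalized posteriors have densities between $e^{-\varepsilon}\tilde\ell$ and $e^\varepsilon\tilde\ell$ with respect to $\mu$ and $\mu'$. Their difference therefore has norm at most $C\varepsilon p_\infty(Y)$. Their masses are $p_\infty(Y)$ and $p_n(Y)$, and both conclusions follow. ∎

### B.4 Proof of Theorem 4.1: upper bounds

**The constant $K$ for polynomials.** Put

$$\omega(\theta)=\prod_{i=1}^d\Big(\sqrt{1-\theta_i^2}+\frac1D\Big),\qquad g=\frac12+\frac{\omega^{-1}}{2H(\omega^{-1})}.$$

Then $g\asymp\omega^{-1}$, uniformly in $D$. We claim that (3) holds on $V_D$ with $L=CD^d$. By applying the inequality one coordinate at a time, it suffices to treat $d=1$ and Lebesgue measure.

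Let $T(t)=f(\cos t)$ and $W(t)=(|\sin t|+1/D)^{2/\sigma}$. Then

$$W(t)\le W(t')(1+D|t-t'|)^{2/\sigma}.$$

Let $k$ be a Schwartz function whose Fourier transform equals one on $[-1,1]$. We have $T(t)=\int_{\mathbb R}Dk(Dx)T(t-x)\,dx$. Cauchy–Schwarz and periodicity give

$$\sup T^2W\le CD\int_0^\pi T^2W\,dt.$$

For small $c$, the set $\{\sin t<c/D\}$ therefore carries at most half of this integral. Outside that set, $W\le C\omega^{2/\sigma-1}\sin t$. Since $|d\theta|=\sin t\,dt$, the claim follows.

We also have $\|g\|_\infty\le CD^d$ and

$$\int g^{q+1}dH\le C\Big(\int_0^\pi(\sin t+1/D)^{-q}dt\Big)^d\le C\big(D^{(q-1)^+}\log D\big)^d.$$

As $\beta+(1-1/q)^+=\max(2,\beta)$, we obtain

$$K\le CD^{d\max(2,\beta)}(\log D)^{d/q}\quad\text{if }h=1,\qquad K\le CD^{d\beta}\quad\text{if }h=g.\tag{17}$$

**The likelihood.** Take $D=\lceil10\log m\rceil$, and let $\mathcal Y$ be the set on which every $|y_j|_\infty\le\log m$. It has probability tending to one under any mixing distribution on $\Theta$. Write

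$$\varphi(y-\theta)=\varphi(y)\prod_i\exp(y_i\theta_i-\theta_i^2/2).$$

By Cauchy's estimate on the circle of radius $2$, the Taylor polynomial of degree $D$ approximates the $i$th factor on $[-1,1]$ with relative error at most $e^{3|y_i|+3}2^{-D}$. This is at most $m^{-3}$ for large $m$. So (6) holds on $V_D$ whenever $\varepsilon\ge2dm^{-2}$.

Apply (7) and (17) with $\varepsilon=1/\log\log m$ and $u=C\log\log m$. ∎

### B.5 Proof of Theorem 4.1: lower bound

We construct tests whose two error probabilities tend to zero. Put

$$D_0=\Big\lfloor\frac{\log m}{5d\log\log m}\Big\rfloor,\qquad b=\lfloor(\log m)^{1-\gamma_1}\rfloor.$$

For $\gamma_1>0$ small enough, $n\le b^{d(\max(2,\beta)-\gamma_2)}$ for some $\gamma_2>0$. By (10), the total mass is at most $b$ w.h.p. under all three priors.

**Step 1: estimating local masses.** Fix a smooth even function $\chi:\mathbb R\to[0,1]$, equal to one on $[-1/2,1/2]$ and supported in $[-1,1]$. A *bump* is a function

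$$\psi(\theta)=\prod_i\chi\big(b(\arccos\theta_i-\tau_i)\big),\qquad\tau_i\in\{0\}\cup[1/b,\pi-1/b].$$

Each factor is a smooth even periodic function of $\arccos\theta_i$, with $l$th derivative $O(b^l)$. We have $b\le D_0^{1-\gamma_1/2}$. Truncating the cosine series at degree $D_0$ therefore approximates $\psi$ uniformly to within $b^{-A}$, for any fixed $A$ and large $m$.

The resulting polynomial has monomial coefficients of total size at most $3^{d(D_0+1)}$. Replacing each $\theta_i^j$ by $\mathrm{He}_j(y_i)$ gives an unbiased estimator of its mean under the mixing distribution. For $|\theta|\le1$ and a standard normal $\xi$, we have $\mathbb E\,\mathrm{He}_j(\theta+\xi)^2\le4^jj!$. So the estimator has variance at most $m^{1/4}$ per observation.

By Chebyshev's inequality, under any mixing measure $G$, we can estimate $G(\psi)/G(\Theta)$ to within $2b^{-A}$ w.h.p., simultaneously for $O(b^d)$ given bumps.

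**Step 2: a corner.** Suppose that $n=o(b^{2d})$, and take the bump with all $\tau_i=0$. Its support and the set $\{\psi=1\}$ both have $H$-measure of order $b^{-2d}$.

The $n$ locations are iid from $H$, so $G_n'(\psi)=0$ w.h.p. By (11), $G(\psi)\ge b^{-2d/\sigma-1}$ w.h.p. Step 1 separates the two models.

This settles the case $\beta\le2$. It remains to treat $b^{5d/3}\le n\le b^{d(\beta-\gamma_2)}$.

**Step 3: a statistic in the interior.** Fix an interior cube of $H$-measure at most $1/2$. Choose $J\asymp b^d$ pairs of bumps $\psi_j,\psi_j'$ with disjoint supports in this cube. Their supports, and the sets where they equal one, have $H$-measure of order $1/J$. Put

$$X_j=J^{1/\sigma-1}\frac{G(\psi_j)}{H(\psi_j)},$$

define $X_j'$ likewise, and let

$$a_j=|X_j-X_j'|,\qquad s_j=X_j+X_j',\qquad S(G)=\sum_ja_j/s_j.$$

The statistic $S$ is unchanged when $G$ is multiplied by a constant. Under the CRM its terms are independent and lie in $[0,1]$, so $\operatorname{Var}S(G)\le J$.

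By (11), $\mathbb P(X_j<x)\le\exp(-cx^{-\sigma})$ for $x\le1$, and the same holds for $X_j'$. Hence $\mathbb E[1/s_j]\le C$, and w.h.p. all $X_j$ and $X_j'$ exceed $J^{-q/4}$.

By (10), there is a constant $z_0$ such that each $X_j$ and $X_j'$ is at most $z_0$ with probability at least $1/2$. Consider the atoms in $\{\psi_j=1\}$ whose contribution to $X_j$ lies in $[2z_0,3z_0]$. Their number is Poisson, with mean bounded above and away from zero. So, with probability at least $c$, there is exactly one of them, the other atoms contribute at most $z_0$ to $X_j$, and $X_j'\le z_0$. On this event, $a_j/s_j^2\ge1/(25z_0)$. By independence,

$$\sum_ja_j/s_j^2\ge cJ\quad\text{w.h.p.}\tag{18}$$

**Step 4: the effect of truncation.** Let $G^t$ consist of the atoms that arrive by time $t$, where $t$ is either $t_n$ or the $n$th arrival time. Since $\Psi(t)\asymp t^\sigma$ for large $t$, we have $t\asymp n^{1/\sigma}$ w.h.p. Given $t$, the discarded atoms form a Poisson process with mean measure $\mathbb P(E>wt)\,\nu(dw,d\theta)$. By (1) and (2),

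$$\int w^l\,\mathbb P(E>wt)\rho(w)\,dw\asymp t^{\sigma-l}\qquad(l=1,\dots,4).$$

Let $Z_j,Z_j'$ be the contributions of the discarded atoms to $X_j,X_j'$, and put $k=n/J\ge cJ^{2/3}$. All these variables have the same conditional mean

$$z\asymp k^{-q/2},$$

and their $l$th cumulants are $O(z^lk^{1-l})$. Their fourth central moments are thus $O(z^4k^{-2})$. With $\zeta=J^{-1/20}$, a union bound shows that w.h.p. they all lie within $\zeta z$ of $z$.

We have $z\le CJ^{-q/3}$, which is $o(\min_js_j)$ w.h.p. The $j$th term of $S(G^t)$ is then at least

$$\frac{(a_j-2\zeta z)^+}{s_j-z}\ge\frac{a_j}{s_j}+z\Big(\frac{a_j}{s_j^2}-\frac{4\zeta}{s_j}\Big).$$

Markov's inequality gives $\zeta\sum_j1/s_j=o(J)$ w.h.p. Using (18) and $q(\beta-1)=1$, we obtain, w.h.p.,

$$S(G^t)-S(G)\ge czJ\ge cJ^{1/2+q\gamma_2/2}.$$

Put $s_*=\mathbb ES(G)+J^{1/2+q\gamma_2/4}$. Then w.h.p. $S(G)<s_*-1$ and $S(G^t)>s_*+1$. Moreover, all the local masses of $G^t$ exceed $J^{-q/4}/2$ w.h.p.

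These conclusions for $G^{t_n}$ transfer to $\widetilde G_n$. They involve only the atoms in the interior cube, whose measure is some $x\le1/2$. Given their number $j$, those atoms have the same law in both models. The ratio of the binomial to the Poisson probability of $j$ is

$$\frac{\mathbb P(\mathrm{Poisson}(n(1-x))=n-j)}{\mathbb P(\mathrm{Poisson}(n)=n)},$$

which is bounded by an absolute constant, by Stirling's formula.

Finally, under each prior the normalized local masses are w.h.p. bounded below by a fixed negative power of $b$. Step 1, with $A$ large, therefore estimates $S$ to within $1$. Comparing the estimate with $s_*$ separates the models. ∎

### B.6 Proof of Theorem 4.2

Keep $D$, $V_D$ and $\mathcal Y$ from Appendix B.4, and let $J=\dim V_D$. We show that

$$p_{m,\infty}(y)\ge e^{-B}p_0(y)\quad\text{on }\mathcal Y,\qquad B=(\log m)^C.\tag{19}$$

The result then follows from Theorem 3.2 with $\varepsilon=1/\log m$.

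The Taylor polynomials in Appendix B.4 have coefficients of total size at most $(em)^d$, and the functions they approximate are at least $(em)^{-d}$. Suppose that all monomial moments of $G/G(\Theta)$ in $V_D$ are within $m^{-2d-3}$ of those of $P_0$. The two mixture densities then agree up to a relative error $O(m^{-3})$ at each observation, so $\ell(y\mid G)\ge p_0(y)/2$. It remains to bound the prior probability of this event from below.

Write $G=G_1+G_2$ with independent summands, where $G_1$ has the constant size density $c_1w_0^{-1-\sigma}$ on $(0,w_0]$. Inequality (3) and the bounds on $g$ give $\sup f^2\le D^{C_1}H(f^2)$ on $V_D$, for some $C_1=C_1(d,\sigma)$ and large $D$. Hence

$$\sup|f|\le D^{C_1}H(|f|)\qquad(f\in V_D).$$

The event $\{G_2(\Theta)\le c_0w_0D^{-C_1}\}$ has probability at least $\exp(-D^{C})$. Indeed, $G_2$ has no atom of size above $x$ with probability at least $\exp(-Cx^{-\sigma})$, and its remaining mass has mean at most $Cx^{1-\sigma}$. Take $x$ to be a suitable negative power of $D$, and apply Markov's inequality.

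On this event, every nonnegative $f\in V_D$ satisfies

$$G_2(f)\le c_0w_0H(f)\le w_0P_0(f).$$

So $w_0P_0-G_2$ is a positive functional on $V_D$. As $\Theta$ is compact and $1\in V_D$, the cone generated by point evaluations is closed. By separation and Carathéodory's theorem, the functional equals $\sum_{j=1}^Ja_j\delta_{\vartheta_j}$ on $V_D$, for some $a_j\in[0,w_0]$ and $\vartheta_j\in\Theta$.

With probability at least $\exp(-CJ\log m)$, the measure $G_1$ has exactly $J$ atoms, lying within $m^{-2d-4}$ of the respective points $(a_j,\vartheta_j)$. The monomial moments of $G$ are then within $CJDm^{-2d-4}$ of those of $w_0P_0$. This implies the required event for large $m$, and proves (19). ∎

### B.7 Proof of Remark 4.1

The Pitman–Yor process with concentration $\vartheta>-\sigma$ is the normalized stable CRM under the change of measure $\omega(G(\Theta))\propto G(\Theta)^{-\vartheta}$. Exponential arrival times give its stick-breaking order [16].

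The error probabilities of the tests in Appendix B.5 still tend to zero after this fixed absolutely continuous change of measure. This gives statement 2.

For statement 1, let $\omega_1$ be bounded and continuous, and let $F$ take values in $[0,1]$. Since $1\in V_D$,

$$\begin{aligned}\big|\mathbb E\big[\omega(G(\Theta))\{F(G(\mathbf f))-F(G_n(\mathbf f))\}\big]\big|\le{}&\mathbb E|\omega-\omega_1|(G(\Theta))+\mathbb E|\omega_1(G(\Theta))-\omega_1(G_n(\Theta))|\\&+2\|\omega_1\|_\infty\,d_{TV}(G(\mathbf f),G_n(\mathbf f)).\end{aligned}$$

The first term can be made arbitrarily small by the choice of $\omega_1$. The second tends to zero because $G_n(\Theta)\to G(\Theta)$ almost surely. The third tends to zero by Theorem 3.1 and (17). Now apply (13), using (12) with $k=1$. ∎

### B.8 Proof of Proposition 4.1

**Statement 1.** Put

$$l=\sqrt{2\log m},\qquad F(x)=x+\sqrt{1-x^2/\sigma},\qquad x_*=\frac{\sigma}{\sqrt{1+\sigma}}.$$

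The function $F$ is strictly increasing on $[0,x_*]$, and $\sqrt a<x_*$. We have $H((xl,\infty))=m^{-x^2+o(1)}$ for $x\ge0$. The maximum of $m^c$ independent standard normals is $(\sqrt c+o(1))l$ in probability. Fix a small $\gamma>0$, and let $o_\gamma(1)$ denote terms that vanish with $\gamma$.

Under the CRM, (11) gives $G((x_*l,\infty))\ge m^{-x_*^2/\sigma-\gamma}$ w.h.p., while $G(\Theta)\le m^\gamma$. At least $m^{1-x_*^2/\sigma-3\gamma}$ observations then have their latent location beyond $x_*l$. Therefore, w.h.p.,

$$\max_jY_j\ge(F(x_*)-o_\gamma(1))\,l.$$

Under the finite prior, w.h.p. no location exceeds $(\sqrt a+\gamma)l$. Also $G_n'(\Theta)\ge m^{-\gamma}$ w.h.p. For the series this follows from the first atom. For the iid approximation it follows from

$$\mathbb P(\widetilde G_n(\Theta)<z)\le\exp\Big(-\int_{w\ge z}\Lambda_{w,\theta}(t_n)\,d\nu\Big),$$

whose right side tends to zero as $z\to0$ and $n\to\infty$.

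By (10), w.h.p. $G_n'((xl,\infty))\le m^{-x^2/\sigma+\gamma}$ for each multiple $x$ of $\gamma$ in $[0,\sqrt a+\gamma]$. So at most $m^{1-x^2/\sigma+3\gamma}$ observations have their location in $(xl,(x+\gamma)l]$. Observations with a nonpositive location are at most $(1+\gamma)l$, and $F(0)=1$. Therefore, w.h.p.,

$$\max_jY_j\le(F(\sqrt a)+o_\gamma(1))\,l.$$

For small $\gamma$, the sample maximum separates the models.

**Statement 2.** Cover $[-3\sqrt{\log m},3\sqrt{\log m}]$ by $O(\sqrt{\log m})$ disjoint intervals of length $2$, and let $A$ be the complement of their union. Let $V$ be spanned by $\mathbf 1_A$ and the polynomials of degree at most $\lceil10\log m\rceil$ restricted to each interval. Then $J=O((\log m)^{3/2})$.

Choose $h$ by Proposition 3.1. Theorem 3.1 gives $d_{TV}(G(\mathbf f),G_n'(\mathbf f))\to0$. Applying (12) on each interval shows that (13) holds with

$$\tau=Cm^{-6}+G(A)/G(\Theta).$$

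Since $\mathbb E[G(A)/G(\Theta)]=H(A)\le m^{-4}$, the result follows. ∎

### B.9 Proof of Proposition 4.2

Given $G$, an observation is a standard normal vector plus the sum of a $\mathrm{Poisson}(G(\Theta))$ number of iid draws from $G/G(\Theta)$. If $G(\Theta)\le e^{-4}\log m$, this number exceeds $\log m$ with probability at most $m^{-3}$.

Take $D=\lceil10d(\log m)^2\rceil$. Suppose that two measures agree on $V_D$. They have the same total mass, and for each $k$ the corresponding sums of $k$ draws have the same moments in $V_D$ and lie in $[-k,k]^d$. By (12), inequality (13) holds with

$$\tau=Cm^{-3}+\mathbf 1\{G(\Theta)>e^{-4}\log m\}.$$

Its last term tends to zero. Its first term tends to zero by Theorem 3.1 and (17). ∎
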